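\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The fundamental dichotomy in every dimension]{The fundamental dichotomy for\\ endomorphisms of $\CP^k$}
\author{Claude}
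\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\CP^k$ of degree at least two. With no hypothesis on the dynamics, we prove that the $k$-th homology of the Fatou set is either trivial or of infinite rank. For $k=1$ this is the classical fact that the Julia set is connected or has infinitely many components. The same dichotomy holds for each periodic Fatou component other than a Siegel domain, including the non-recurrent components, for which no classification is available. When $k=2$, such a component either has infinite topological type or is homotopy equivalent to a wedge of circles, and an attracting basin of finite type is homeomorphic to an open ball.
\end{abstract}

\maketitle

%========================================
\section{Introduction}
%========================================

We study holomorphic maps $f:\CP^k\ra\CP^k$ of algebraic degree $d\geq 2$, which we call \emph{endomorphisms}. Write $U(f)$ for the Fatou set, where the iterates are locally a normal family, and $J(f)$ for its complement. When $k=1$, the topology of these sets obeys two classical dichotomies \cite[\S 5.7, \S 7.5]{BEARDON}. The Julia set is connected or has infinitely many components, and a periodic Fatou component that is not a Herman ring is simply connected or infinitely connected.

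Hruska and Roeder \cite{HR} raised the problem of extending the first of these, the \emph{fundamental dichotomy}, to $\CP^k$. By linking loops with the Green's current, they showed that $H_1(U(f))$ is infinitely generated for several classes of polynomial endomorphisms of $\CP^2$. Roeder \cite{ROE} then settled the case of Axiom-A polynomial skew products: if the map is connected in the sense of Jonsson \cite{JON}, all of its Fatou components are balls, and if not, one of them has infinitely generated $H_1$.

Those arguments use an invariant line or an invariant pencil of lines, and they take place in attracting basins. A general endomorphism need not offer any of these. Its recurrent periodic components are understood \cite{FS_REC,UEDA_FATOU_MAPS,FR}, but there may also be periodic components in which every orbit tends to the boundary. These have not been classified, even in $\CP^2$; see \cite{WEICKERT,LP,BFP} for partial results. There may be wandering components as well \cite{ABDPR}.

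Fatou components are Stein manifolds, so their homology vanishes above degree $k$. We show that the fundamental dichotomy holds in this top degree for every endomorphism.

\begin{thm}\label{THM:GLOBAL}
For every endomorphism $f$ of $\CP^k$, the group $H_k(U(f))$ is either trivial or of infinite rank.
\end{thm}

\begin{cor}\label{COR:JULIA}
The restriction map $H^j(\CP^k)\ra\check H^j(J(f))$ is an isomorphism for $j\leq k-2$. For $j=k-1$ it is injective, and its cokernel is either trivial or of infinite rank.
\end{cor}

The new assertion in the corollary is the one about the cokernel. For $k=1$ it is exactly the fundamental dichotomy. For $k=2$ it says that $\check H^1(J(f))$ is zero or has infinite rank.

To state the results on individual components we need some terminology.

\begin{defn}
A periodic Fatou component $\Omega$ is \emph{recurrent} if the orbit of some point of $\Omega$ accumulates in $\Omega$. It is a \emph{Siegel domain} if $f^{n_j}$ converges to the identity on $\Omega$ for some $n_j\ra\infty$. (For $k=1$, these are the Siegel discs and Herman rings.) An open manifold has \emph{finite type} if it is homeomorphic to the interior of a compact topological manifold with boundary, and \emph{infinite type} otherwise.
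\end{defn}

\begin{thm}\label{THM:PERIODIC}
Let $\Omega$ be a periodic Fatou component of an endomorphism of $\CP^k$. If $\Omega$ is not a Siegel domain, then $H_k(\Omega)$ is either trivial or of infinite rank.
\end{thm}

For instance, a periodic component with the homotopy type of a $k$-torus must be a Siegel domain. In dimension two we can go beyond homology.

\begin{thm}\label{THM:PLANE}
Let $\Omega$ be a periodic Fatou component of an endomorphism of $\CP^2$, and suppose that it is not a Siegel domain. Either $\Omega$ has infinite type, or there is an integer $r\geq 0$ such that $\Omega$ is homotopy equivalent to a wedge of $r$ circles and is the interior of a compact manifold bounded by the connected sum of $r$ copies of $S^1\times S^2$. In the second case:
\begin{enumerate}
\item $\Omega$ is homeomorphic to an open ball if $r=0$, and to $S^1\times\RR^3$ if $r=1$;
\item $r=0$ if $\Omega$ is an attracting basin, and $r\leq 1$ if $\Omega$ is recurrent.
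\end{enumerate}
\end{thm}

So every immediate attracting basin of every endomorphism of $\CP^2$ is a ball or has infinite type. The examples in \S\ref{SEC:EXAMPLES} show that both alternatives occur in each theorem, and that neither hypothesis on $\Omega$ can be dropped from Theorems \ref{THM:PERIODIC} and \ref{THM:PLANE}. We do not recover everything that \cite{ROE} proves for skew products: infinite type is weaker than infinitely generated $H_1$, and we give no criterion in terms of critical orbits. Remark \ref{RMK:HYPOTHESES} discusses what is left open.

The main step is Proposition \ref{PROP:KEY}, which replaces a classification of periodic components. It says that, away from a proper analytic subset, any compact set is holomorphically separated from suitable iterates of itself. Since $f$ is proper on $\Omega$, those iterates still carry the topology of $\Omega$ when that topology is finite. The two facts together leave no room for homology in degree $k$.

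Several ingredients have precedents. The action of $f$ on the space of limit maps was used by Lyubich and Peters \cite{LP}. Moving points by the linear group to obtain convexity goes back to work on the Levi problem, such as \cite{HIRSCH}. Transfer and the fundamental group at infinity are standard tools for finite maps of affine surfaces \cite{GURJAR,GZ}. Proposition \ref{PROP:PI1} is analogous to Wright's theorem on contractible manifolds that are covering spaces \cite{WRIGHT}.

%========================================
\section{Background on endomorphisms of $\CP^k$}
\label{SEC:ENDO}
%========================================

Homology has integer coefficients unless others are indicated, and $b_j$ is the dimension, possibly infinite, of $H_j(\,\cdot\,;\QQ)$. We abbreviate plurisubharmonic and pluriharmonic to PSH and PH. The following facts can be found in \cite{FS2,HP,UEDA}.

Lift $f$ to a homogeneous polynomial map $F$ of $\CC^{k+1}$. The Green's function
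\[
G(Z)=\lim_{n\ra\infty} d^{-n}\log\|F^n(Z)\|
\]
is continuous and PSH on $\CC^{k+1}\sm\{0\}$, and for some constant $C_0$ it satisfies
\begin{equation}\label{EQN:GREEN}
G(\lambda Z)=G(Z)+\log|\lambda|,\qquad G\circ F=d\cdot G,\qquad \bigl|G(Z)-\log\|Z\|\bigr|\leq C_0 .
\end{equation}
A point $[Z]$ belongs to $U(f)$ if and only if $G$ is PH near $Z$. Every Fatou component is a Stein manifold.

The Green's current, whose local potentials are given by $G$, represents a generator of $H^2(\CP^k;\RR)$ and vanishes on $U(f)$. Since this class generates the cohomology ring, and $H_*(\CP^k)$ has no torsion,
\begin{equation}\label{EQN:NULL}
H_j(U(f))\ra H_j(\CP^k)\quad\text{is zero for every } j>0.
\end{equation}

The map $f$ is finite, of topological degree $d^k$, and $f^{-1}(U(f))=U(f)$. Hence it maps each Fatou component properly onto a Fatou component. We will use this through the following standard lemma.

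\begin{lem}\label{LEM:TRANSFER}
Let $g:X'\ra X$ be a proper finite holomorphic map between connected complex manifolds of the same dimension. Then $g_*:H_j(X';\QQ)\ra H_j(X;\QQ)$ is onto for every $j$.
\end{lem}

\begin{proof}
By Poincar\'e duality, every class has the form $a\cap[X]$ with $a\in H^*_c(X;\QQ)$. We have $g_*(g^*a\cap[X'])=\deg(g)\,a\cap[X]$, and $\deg(g)\geq1$.
\end{proof}

A \emph{limit map} on an invariant component $\Omega$ is a locally uniform limit $\Omega\ra\CP^k$ of a sequence $f^{n_j}$ with $n_j\ra\infty$. The next result is needed only for the last assertion of Theorem \ref{THM:PLANE}.

\begin{thm}[Forn{\ae}ss--Sibony \cite{FS_REC}, Ueda \cite{UEDA_FATOU_MAPS}]\label{THM:FS}
Let $\Omega$ be an invariant recurrent Fatou component in $\CP^2$ that is not a Siegel domain. Then some limit map is a retraction of $\Omega$ onto an attracting fixed point, or onto a closed complex curve in $\Omega$ that is a disc or an annulus.
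\end{thm}

%========================================
\section{Background on hulls in Stein manifolds}
\label{SEC:STEIN}
%========================================

Let $X$ be a connected Stein manifold of dimension $k$. For compact $K\subset X$, let $\hull(K)$ be the set of $x\in X$ such that $u(x)\leq\max_K u$ for every continuous PSH function $u$ on $X$. This set is compact, and it agrees with the hull defined by holomorphic functions. We call a compact set \emph{$\OO$-convex} if it equals its hull. The empty set is allowed. The preimage of an $\OO$-convex set under a proper holomorphic map is $\OO$-convex.

We will use the following standard facts.

\begin{itemize}
\item[(S1)] If $K$ is $\OO$-convex and $W$ is a neighborhood of $K$, there is a smooth strictly PSH exhaustion $\rho$ of $X$ with $\rho<0$ on $K$ and $\rho>0$ outside $W$ \cite[Thm.~5.1.6]{HOR}.

\item[(S2)] Critical points of strictly PSH Morse functions have index at most $k$. Hence $X$ has the homotopy type of a CW complex of dimension at most $k$, and $H_k(X)$ is torsion free \cite{AF}. Together with (S1), this also shows that a $k$-cycle in an $\OO$-convex set $K$ which bounds in $X$ bounds in every neighborhood of $K$ \cite{AN}. The same holds for rational cycles.

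\item[(S3)] A closed analytic subset $\Sigma\subsetneq X$ has an open neighborhood $N$ with $H_k(N)=0$. Indeed, $\Sigma$ is a Stein space of dimension less than $k$, so $H_k(\Sigma)=0$ \cite{NAR}, and $\Sigma$ is a deformation retract of a neighborhood because the pair $(X,\Sigma)$ can be triangulated \cite{LOJ}.

\item[(S4)] If $k\geq2$, the complement of an $\OO$-convex set is connected, by the Hartogs extension theorem.

\item[(S5)] If $x\in\hull(K)$, there is a probability measure $\nu$ on $K$ such that $u(x)\leq\int u\,d\nu$ for every continuous PSH function $u$ on $X$. To obtain $\nu$, apply the Hahn--Banach theorem in $C(K)$ to separate the convex cone of functions $u-u(x)$ from the open cone of negative functions.
\end{itemize}

For Theorem \ref{THM:PLANE} we also need a Lefschetz theorem at infinity, in the spirit of \cite{GM}. We include a proof of the version that we use.

\begin{lem}\label{LEM:LEFSCHETZ}
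Let $X$ be a connected Stein surface, let $V\subset X$ be a closed analytic curve, possibly empty, and let $K\subset L$ be $\OO$-convex sets.
\begin{enumerate}
\item[(a)] The map $\pi_1(X\sm(L\cup V))\ra\pi_1(X\sm(K\cup V))$ is onto.
\item[(b)] Every class in the kernel of $\pi_1(X\sm L)\ra\pi_1(X\sm K)$ is represented by a loop in $X\sm(L\cup V)$ that is null-homotopic in $X\sm(K\cup V)$.
\end{enumerate}
\end{lem}

\begin{proof}
All of these spaces are connected by (S4), so we are free to choose the base point.

(a) Fix an $\OO$-convex set $L_1$ that contains $L$ in its interior. Let $\gamma$ be a loop in $X\sm(K\cup V)$ based outside $L_1$. By (S1) there is a strictly PSH exhaustion $\rho$ that is negative on $K$, and positive on $\gamma$ and outside $L_1$. Choose $R>\max_{L_1\cup\gamma}\rho$ to be a regular value of $\rho$ and of its restriction to the regular part of $V$, with no singular point of $V$ on $\{\rho=R\}$. Put
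\[
W=\{0<\rho\leq R\}\sm V,\qquad S=\{\rho=R\}\sm V .
\]
Join the base point to $S$ by a path in $W\sm L_1$, and conjugate $\gamma$ by this path. We obtain a loop $\beta$ in $W$ based on $S$. Since $W$ misses $K\cup V$ and $S$ misses $L\cup V$, it suffices to deform $\beta$ into $S$ within $W$, fixing its base point.

Let $s$ be a section of a Hermitian holomorphic line bundle whose divisor is the reduced curve $V$. Scale it so that $\lambda:=\log\|s\|\leq0$ on $\{\rho\leq R\}$. (Take $\lambda=0$ if $V$ is empty.) For small $\eps>0$, the function $\psi=\rho+\eps\lambda$ has three properties:
\begin{enumerate}
\item[(i)] $\psi$ is strictly PSH on $W$;
\item[(ii)] $\psi>a$ on $\beta$, for some $a>0$;
\item[(iii)] at no point of $S$ is $d\psi$ a non-positive multiple of $d\rho$.
\end{enumerate}
Property (i) holds because $dd^c\lambda$ agrees off $V$ with a smooth form on $X$, and (ii) is clear. For (iii), note that $V$ is transverse to $\{\rho=R\}$, so $\lambda|_S$ has no critical points near $V$. There $d\psi$ and $d\rho$ are independent. On the remaining compact part of $S$, the form $d\psi$ is close to $d\rho$.

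The set $W_a=\{x\in W:\psi(x)\geq a\}$ is compact, because $\rho\geq a$ and $\lambda\geq(a-R)/\eps$ on it. After a $C^2$-small change of $\psi$, compactly supported in $W\sm S$, the critical points in $W_a$ are non-degenerate. By (iii) and a partition of unity, there is a gradient-like vector field $\xi$ for $\psi$ with $d\rho(\xi)>0$ along $S$.

The forward orbit of a point of $W_a$ either converges to a critical point or reaches $S$, and in the second case the time it takes depends continuously on the point. By (i), the points of the first kind lie in finitely many immersed manifolds of dimension at most $2$. Since $W$ has real dimension $4$, a small perturbation of $\beta$ avoids them. The flow then carries $\beta$ into $S$.

(b) Represent the class by a loop $\gamma$ in $X\sm(L\cup V)$. In $\pi_1(X\sm(K\cup V))$ it is a product of conjugates of meridians of $V$ and their inverses, taken at regular points of $V\sm K$. No irreducible component of $V\sm K$ is contained in $L$: otherwise a function as in (S1), negative on $K$ and positive somewhere on that component, would attain its maximum on the component. So the meridians can be taken outside $L$. By (a), the conjugating loops can be taken in $X\sm(L\cup V)$ too. Multiply $\gamma$ by the inverse of this product. This does not change its class in $\pi_1(X\sm L)$, and it makes it trivial in $\pi_1(X\sm(K\cup V))$.
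\end{proof}

%========================================
\section{Hulls of iterated sets}
\label{SEC:KEY}
%========================================

In this section $\Omega$ is an invariant Fatou component of an endomorphism $f$ of $\CP^k$, and all hulls are taken in $\Omega$.

\begin{prop}\label{PROP:KEY}
Suppose that $\Omega$ is not a Siegel domain. Then there are a closed analytic subset $\Sigma\subsetneq\Omega$, possibly empty, and a sequence $n_i\ra\infty$ with the following property. Each compact set $K\subset\Omega$ is contained in a compact set $K^+\subset\Omega$ such that, for every compact $Q\subset\Omega$:
\begin{enumerate}
\item if $Q$ misses $\Sigma$, then $Q$ misses $\hull(f^{n_i}(K))$ for all large $i$;
\item if $Q$ misses $\Sigma\cup K^+$, then $Q$ misses $\hull(K\cup f^{n_i}(K))$ for all large $i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $n_i$, $\Sigma$ and $K^+$.}
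By normality, the limit maps form a non-empty compact metrizable space, on which $h\mapsto f\circ h$ acts continuously. Birkhoff's recurrence theorem gives a limit map $h$ and integers $m_j\ra\infty$ such that
\begin{equation}\label{EQN:RECURRENT}
f^{m_j}\circ h\ra h\quad\text{locally uniformly on }\Omega.
\end{equation}
Choose $n_i\ra\infty$ with $f^{n_i}\ra h$. After passing to a subsequence, $f^{m_j}$ converges on $\Omega$ to a limit map $\phi$. Let
\[
\Sigma=\{x\in\Omega:\phi(x)=x\}.
\]
This is a closed analytic subset. It is not all of $\Omega$, because $\Omega$ is not a Siegel domain.

Given $K$, choose a connected open neighborhood $\mathcal N$ of the identity in $\mathrm{GL}(k+1,\CC)$ such that $g(K)\subset\Omega$ for all $g\in\mathcal N$. Let
\[
K^+=\{y\in\Omega: g(y)\in U(f)\text{ for all } g\in\mathcal N\}.
\]
Then $K\subset K^+$. Moreover, $K^+$ is obtained from $\overline\Omega$ by removing $\mathcal N^{-1}J(f)$, an open set that contains $\partial\Omega$. Hence $K^+$ is compact.

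\smallskip
\emph{Step 2: a limiting inequality.}
Write $K_i=f^{n_i}(K)$. Suppose that, along a subsequence, points $x_i\in\hull(K\cup K_i)$ converge to some $x\in\Omega$. To prove (2), we must show that $x\in\Sigma\cup K^+$.

Let $\nu_i$ be a measure on $K\cup K_i$ given by (S5) for the point $x_i$. Write $\nu_i=\nu_i'+\nu_i''$, where $\nu_i'$ and $\nu_i''$ are positive measures supported on $K$ and $K_i$ respectively. Along a further subsequence they converge weakly on $\CP^k$ to measures $\nu'$ and $\nu''$, supported on $K$ and $h(K)$. Their sum is a probability measure, and
\begin{equation}\label{EQN:JENSEN}
u(x)\leq\int u\,d\nu'+\int u\,d\nu''
\end{equation}
for every function $u$ that is continuous on $\CP^k$ and PSH on $\Omega$. Let $t$ be the mass of $\nu''$.

\smallskip
\emph{Step 3: if $t>0$, then $x\in\Sigma$.}
We use the chordal distance $\dist([Z],[Z'])=\|Z\wedge Z'\|/(\|Z\|\|Z'\|)$, which is at most $1$. For $y=[Z]$, set
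\[
u_m(y)=\log\|F^m(Z)\wedge Z\|-(d^m+1)\,G(Z).
\]
By \eqref{EQN:GREEN}, this does not depend on the lift $Z$, and
\[
\log\dist(f^m(y),y)-2C_0\;\leq\; u_m(y)\;\leq\;\log\dist(f^m(y),y)+2C_0 .
\]
Since $G$ is PH over $\Omega$, the function $u_m$ is PSH on $\Omega$. Apply \eqref{EQN:JENSEN} to the continuous function $\max(u_m,-A)$ and let $A\ra\infty$. We get
\[
\log\dist(f^m(x),x)\;\leq\;4C_0+t\log\max_{y\in h(K)}\dist(f^m(y),y).
\]
Take $m=m_j$. By \eqref{EQN:RECURRENT}, the right side tends to $-\infty$. Therefore $\phi(x)=x$.

\smallskip
\emph{Step 4: if $t=0$, then $x\in K^+$.}
For $g\in\mathcal N$ and $y=[Z]$, set
\[
v_g(y)=G(gZ)-G(Z).
\]
As a function of $y$, this is continuous on $\CP^k$ and PSH on $\Omega$. So \eqref{EQN:JENSEN} gives
\[
\Phi(g):=v_g(x)-\int_K v_g\,d\nu'\;\leq\;0\qquad\text{for all } g\in\mathcal N .
\]
Now regard both terms as functions of $g$. The first is PSH. The second is PH, because $g(K)\subset\Omega$ for all $g\in\mathcal N$. Thus $\Phi$ is PSH and non-positive on $\mathcal N$, and it vanishes at the identity. By the maximum principle, $\Phi\equiv0$.

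It follows that $g\mapsto G(gZ)$ is PH on $\mathcal N$, where $Z$ is a lift of $x$. The map $g\mapsto gZ$ is a holomorphic submersion, so $G$ is PH on the open set $\mathcal NZ$. Hence $g(x)\in U(f)$ for all $g\in\mathcal N$, that is, $x\in K^+$. This proves (2).

For (1), suppose that $x_i\in\hull(K_i)$. We may then take $\nu_i'=0$, so that $t=1$, and Step 3 gives $x\in\Sigma$.
\end{proof}

If $\Omega$ is not recurrent, then $\Sigma$ is empty. In that case the boundary of a compact neighborhood of $K^+$ splits $\hull(K\cup f^{n_i}(K))$ into two pieces, one containing $K$ and the other containing $f^{n_i}(K)$.

%========================================
\section{Proof of the main results}
\label{SEC:MAIN}
%========================================

Passing to an iterate changes neither the Fatou set nor the property of being a Siegel domain. In the proofs of Theorems \ref{THM:PERIODIC} and \ref{THM:PLANE} we therefore assume that $f(\Omega)=\Omega$.

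\begin{proof}[Proof of Theorem \ref{THM:PERIODIC}]
We use rational coefficients. Suppose that $H_k(\Omega;\QQ)$ has finite dimension. Since $H_k(\Omega)$ is torsion free, it is enough to show that this dimension is zero. By Lemma \ref{LEM:TRANSFER}, $f_*$ is an automorphism of $H_k(\Omega;\QQ)$. Choose a compact set $K\subset\Omega$ that contains a representative of every class.

Let $\Sigma$, $n_i$ and $K^+$ be given by Proposition \ref{PROP:KEY}, and let $N$ be a neighborhood of $\Sigma$ as in (S3). Choose a continuous exhaustion $\rho$ of $\Omega$ that is negative on $K^+$, and put
\[
O_1=\{\rho<0\}\cup N,\qquad O_2=\{\rho>0\}\cup N .
\]
Then $K\subset O_1$ and $O_1\cap O_2=N$. Apply part (1) of the proposition to $Q=\{\rho\leq0\}\sm N$, and part (2) to $Q=\{\rho=0\}\sm N$. We obtain an integer $n=n_i$ such that
\[
f^n(K)\subset O_2\qquad\text{and}\qquad \hull(K\cup f^n(K))\subset O_1\cup O_2 .
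\]

Let $\alpha\in H_k(\Omega;\QQ)$. It is represented by a cycle $c_1$ in $K$. Since $f^n_*$ is onto, it is also represented by a cycle $c_2$ in $f^n(K)$. The difference $c_1-c_2$ bounds in $\Omega$, so by (S2) it bounds in $O_1\cup O_2$. In the Mayer--Vietoris sequence
\[
0=H_k(N;\QQ)\ra H_k(O_1;\QQ)\oplus H_k(O_2;\QQ)\ra H_k(O_1\cup O_2;\QQ),
\]
the pair $([c_1],-[c_2])$ is therefore sent to zero. Hence $c_1$ bounds in $O_1$, and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GLOBAL}]
The group $H_k(U(f))$ is torsion free. Suppose that its rank is finite and positive. Then the set $\mathcal S$ of Fatou components with $b_k>0$ is finite and non-empty. Let $\mathcal S'$ be the set of components that $f$ maps to members of $\mathcal S$. By Lemma \ref{LEM:TRANSFER}, $\mathcal S'\subset\mathcal S$. Since $f$ maps $\mathcal S'$ onto $\mathcal S$, the two sets are equal and $f$ permutes them.

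Hence there are $\Omega\in\mathcal S$ and $p\geq1$ with $f^{-p}(\Omega)=\Omega$. The map $f^p:\Omega\ra\Omega$ has degree $d^{kp}>1$. It is not injective, so no sequence of iterates converges to the identity on $\Omega$. Theorem \ref{THM:PERIODIC} now gives $b_k(\Omega)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:JULIA}]
Duality identifies $\check H^j(\CP^k,J(f))$ with $H_{2k-j}(U(f))$. By \eqref{EQN:NULL}, the exact sequence of the pair breaks into short exact sequences
\[
0\ra H^j(\CP^k)\ra\check H^j(J(f))\ra H_{2k-j-1}(U(f))\ra0,\qquad j\leq2k-2 .
\]
For $j\leq k-2$ the last group vanishes by (S2). For $j=k-1$ it is $H_k(U(f))$.
\end{proof}

From now on $k=2$. We first compare the fundamental group of $\Omega$ with its fundamental group at infinity.

\begin{defn}
An $\OO$-convex set $K\subset\Omega$ is a \emph{core} if $\pi_1(\Omega\sm L)\ra\pi_1(\Omega\sm K)$ is injective for every $\OO$-convex set $L\supset K$.
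\end{defn}

Any $\OO$-convex set that contains a core is itself a core. The next lemma shows that cores can be pushed forward, even though $f$ may be branched.

\begin{lem}\label{LEM:DESCENT}
If $K$ is a core of an invariant Fatou component $\Omega$, then so is $\hull(f^n(K))$ for every $n\geq1$.
\end{lem}

\begin{proof}
Let $g=f^n|_\Omega$ and $K'=\hull(g(K))$. Let $V$ be the intersection of $\Omega$ with the curve of critical values of $f^n$, so that $g$ is a covering map over $\Omega\sm V$.

Take an $\OO$-convex set $L\supset K'$ and a class in the kernel of $\pi_1(\Omega\sm L)\ra\pi_1(\Omega\sm K')$. By Lemma \ref{LEM:LEFSCHETZ}(b), it is represented by a loop $\gamma$ that bounds a singular disc in $\Omega\sm(K'\cup V)$. Lift this disc by $g$. The lift misses $K$, and its boundary $\gamma'$ is a closed loop in $\Omega\sm g^{-1}(L)$. The set $g^{-1}(L)$ is $\OO$-convex and contains the core $K$, so $\gamma'$ is null-homotopic in $\Omega\sm g^{-1}(L)$. Therefore $\gamma=g\circ\gamma'$ is null-homotopic in $\Omega\sm L$.
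\end{proof}

\begin{prop}\label{PROP:PI1}
Let $\Omega\subset\CP^2$ be an invariant Fatou component that is not a Siegel domain. If $K$ is a core, then $\pi_1(\Omega\sm K)\ra\pi_1(\Omega)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\Sigma$, $n_i$ and $K^+$ be given by Proposition \ref{PROP:KEY}, and let $L=\hull(K^+)$. By Lemma \ref{LEM:LEFSCHETZ}(a), both maps in
\[
\pi_1(\Omega\sm L)\ra\pi_1(\Omega\sm K)\ra\pi_1(\Omega)
\]
are onto. It suffices to show that a class in the kernel of the composition is already trivial in $\Omega\sm K$.

Since $\Omega$ is Stein, $\Sigma$ lies in the zero set $V$ of a holomorphic function that does not vanish identically. By Lemma \ref{LEM:LEFSCHETZ}(b), applied to $\emptyset\subset L$, our class is represented by a loop $\gamma$ in $\Omega\sm(L\cup V)$ that bounds a singular disc $\Delta$ in $\Omega\sm V$. By Proposition \ref{PROP:KEY}, for large $i$,
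\[
\Delta\text{ misses } K':=\hull(f^{n_i}(K)),\qquad \gamma\text{ misses } E:=\hull(K\cup f^{n_i}(K)).
\]
Lemma \ref{LEM:DESCENT} says that $K'$ is a core, and $E\supset K'$ is $\OO$-convex. Hence $\gamma$ is null-homotopic in $\Omega\sm E$, which is contained in $\Omega\sm K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:PLANE}]
Suppose that $\Omega$ is the interior of a compact $4$-manifold $M$, and let $Y=\partial M$. This is a closed oriented $3$-manifold, and it is connected by (S4).

\smallskip
\emph{Step 1: $\pi_1(Y)\ra\pi_1(M)$ is an isomorphism.}
A collar of $Y$ gives an exhaustion of $\Omega$ by compact sets $M_t$, $t\geq0$, with $\Omega\sm M_t=Y\times(t,\infty)$. Let $K=\hull(M_0)$. Given an $\OO$-convex set $L\supset K$, choose $t$ with $L\subset M_t$. The composition
\[
\pi_1(\Omega\sm M_t)\ra\pi_1(\Omega\sm L)\ra\pi_1(\Omega\sm K)\ra\pi_1(\Omega\sm M_0)
\]
is an isomorphism. The first map is onto, by Lemma \ref{LEM:LEFSCHETZ}(a) for the pair $L\subset\hull(M_t)$. So the first map is an isomorphism and the second is injective. Thus $K$ is a core, and taking $L=K$ shows that $\pi_1(\Omega\sm K)\cong\pi_1(Y)$. Now apply Proposition \ref{PROP:PI1}.

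\smallskip
\emph{Step 2: the boundary.}
Let $Y'$ be a prime summand of $Y$ other than $S^1\times S^2$, and let $\Gamma=\pi_1(Y')$. Collapse $Y$ onto $Y'$ with degree one, and then map $Y'$ to the classifying space $B\Gamma$. By Step 1, the resulting map $Y\ra B\Gamma$ factors through $M$ up to homotopy. Since $[Y]$ vanishes in $H_3(M)$, the image of $[Y']$ in $H_3(\Gamma)$ is zero.

If $\Gamma$ were infinite, $Y'$ would be aspherical by the sphere theorem \cite{HEMPEL}, and this image would generate $H_3(\Gamma)=\ZZ$. So $\Gamma$ is finite, the universal cover of $Y'$ is a homotopy sphere, and the image generates $H_3(\Gamma)=\ZZ/|\Gamma|$. Hence $\Gamma$ is trivial, and $Y'=S^3$ by Perelman's theorem \cite{MT}. We conclude that $Y$ is a connected sum of $r\geq0$ copies of $S^1\times S^2$, and that $\pi:=\pi_1(\Omega)$ is free of rank $r$.

\smallskip
\emph{Step 3: the homotopy type.}
The group $H_2(\Omega)$ is finitely generated, so it vanishes by Theorem \ref{THM:PERIODIC}. Let $X$ be a $2$-complex homotopy equivalent to $\Omega$. Let $C_2\ra C_1\ra C_0$ be the cellular chain complex of its universal cover $\widetilde X$, and put $P=H_2(\widetilde X)\subset C_2$.

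Since $\pi$ has cohomological dimension at most one, the kernel of $C_1\ra C_0$ is a projective $\ZZ\pi$-module. This kernel is the image of $C_2$, so $P$ is a direct summand of $C_2$. If $I\subset\ZZ\pi$ is the augmentation ideal, it follows that $P/IP$ injects into $H_2(X)=0$. Hence $P=I^nP\subset I^nC_2$ for every $n$. For a free group, $\bigcap_n I^n=0$ \cite{FOX}, so $P=0$. Thus $\widetilde X$ is contractible, and $\Omega$ is homotopy equivalent to a wedge of $r$ circles.

\smallskip
\emph{Step 4: proof of (1).}
If $r=0$, cap off $M$ with a $4$-ball. If $r=1$, glue $D^2\times S^2$ to $M$ along $Y$. In both cases we get a closed simply connected $4$-manifold with Euler characteristic $2$, which is homeomorphic to $S^4$ by Freedman's theorem \cite{FREEDMAN}.

In the first case $\Omega$ is homeomorphic to the complement of a point. In the second it is homeomorphic to the complement of a locally flat $2$-sphere, and this complement has fundamental group $\ZZ$. Such a sphere is unknotted \cite[Thm.~11.7A]{FQ}, so $\Omega$ is homeomorphic to $S^1\times\RR^3$.

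\smallskip
\emph{Step 5: proof of (2).}
Suppose that $\Omega$ is recurrent, and let $h:\Omega\ra A$ be the retraction in Theorem \ref{THM:FS}. If $\Omega$ is an attracting basin, $A$ is a point. For suitable $n$, the maps $f^n$ and $h$ are homotopic in $\Omega$ on a compact set that carries $H_1(\Omega)$. So $f^n_*$ factors through $H_1(A;\QQ)$. It is onto by Lemma \ref{LEM:TRANSFER}, and therefore $r\leq b_1(A)\leq1$.
\end{proof}

For attracting basins, finite type can be replaced by a hypothesis on fundamental groups alone.

\begin{prop}\label{PROP:BASIN}
Let $\Omega\subset\CP^2$ be the immediate basin of an attracting fixed point. If $\Omega$ has a core and $\pi_1(\Omega)$ is finitely generated, then $\Omega$ is homeomorphic to an open ball.
\end{prop}

\begin{proof}
By Proposition \ref{PROP:PI1}, $\pi_1(\Omega\sm L)\cong\pi_1(\Omega)$ for all sufficiently large $\OO$-convex sets $L$. The exact sequences of the pairs $(\Omega,\Omega\sm L)$ then show that $H^2_c(\Omega;\RR)\ra H^2(\Omega;\RR)$ is injective. This map factors through $H^2(\CP^2;\RR)$, so it is zero by \eqref{EQN:NULL}. By duality, $b_2(\Omega)=0$.

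Some iterate $f^n$ sends a finite set of generating loops into a ball about the fixed point. It therefore lifts to a proper finite map from $\Omega$ to the universal cover $\widetilde\Omega$. This lift is onto, so $\pi_1(\Omega)$ is finite, and $b_2(\widetilde\Omega)=0$ by Lemma \ref{LEM:TRANSFER}. Since $\widetilde\Omega$ is Stein, it is contractible by (S2). A non-trivial finite group cannot act freely on a contractible manifold. Hence $\Omega$ is contractible and simply connected at infinity, and it is homeomorphic to $\RR^4$ by \cite[Cor.~1.2]{FREEDMAN}.
\end{proof}

\begin{rmk}\label{RMK:HYPOTHESES}
More is true when the dynamics in $\Omega$ is known. Suppose that $\Omega\subset\CP^k$ contains a contractible open set $B$ with $f(B)\subset B$ that every orbit in $\Omega$ eventually enters. This holds for attracting basins, and for parabolic basins with a contractible absorbing petal. Then every homology class of positive degree is killed by some $f^n_*$. By Lemma \ref{LEM:TRANSFER}, $b_j(\Omega)\in\{0,\infty\}$ for \emph{every} $j\geq1$. In particular, $r=0$ in Theorem \ref{THM:PLANE}. Without such a hypothesis the statement fails below the top degree; see Example \ref{EG:HERMAN}.

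Two questions remain open. We do not know whether $r\geq2$ can occur for a non-recurrent component in Theorem \ref{THM:PLANE}. Nor do we know whether an immediate attracting basin in $\CP^2$ can be contractible without being a ball. By Proposition \ref{PROP:BASIN}, such a basin would have no core.
\end{rmk}

%========================================
\section{Examples}
\label{SEC:EXAMPLES}
%========================================

Most of our examples come from Ueda's construction \cite{UEDA_CRIT}. A rational map $R$ of $\CP^1$ acts on unordered $k$-tuples, and so induces an endomorphism $f_R$ of $\Sym^k(\CP^1)\cong\CP^k$. Its Fatou set is $\Sym^k(U(R))$. For $k=2$, the Fatou components are the sets $\Sym^2(A)$ and $A\times A'$, where $A\neq A'$ are Fatou components of $R$.

\begin{example}
For $R(z)=z^2$, every Fatou component of $f_R$ is contractible. For $R(z)=z^2-6$, the Fatou set $B$ of $R$ is the complement of a Cantor set. Then $U(f_R)=\Sym^k(B)$ is a single attracting basin, and
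\[
H_k(U(f_R);\QQ)\cong{\textstyle\bigwedge^k} H_1(B;\QQ)
\]
has infinite dimension. So both alternatives in Theorems \ref{THM:GLOBAL} and \ref{THM:PERIODIC} occur for every $k$.
\end{example}

\begin{example}
Let $f(z,w)=(p(z),q(z,w))$ be a polynomial skew product that extends to $\CP^2$, with no assumption of hyperbolicity. By \cite{HR}, the basin of $[0:1:0]$ is a ball if the fiberwise Julia sets over the Julia set of $p$ are all connected, and otherwise it has infinitely generated $H_1$. This realizes both alternatives in Theorem \ref{THM:PLANE}.
\end{example}

\begin{example}\label{EG:HERMAN}
For suitable real $t$, the map $R(z)=e^{2\pi it}z^2(z-4)/(1-4z)$ has an invariant Herman ring $A$ \cite[\S15]{MILNOR}, and the immediate basin $B$ of $0$ is a disc. The invariant component $A\times B$ of $f_R$ is not a Siegel domain, and it is homeomorphic to $S^1\times\RR^3$. Thus $r=1$ occurs in Theorem \ref{THM:PLANE}, and $H_k$ cannot be replaced by $H_1$ in Theorem \ref{THM:PERIODIC}.
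\end{example}

\begin{example}
There are rational maps $R$ with two invariant Herman rings $A$ and $A'$ \cite{SHISHIKURA}. The component $A\times A'$ is then a Siegel domain homeomorphic to $S^1\times S^1\times\RR^2$. So Siegel domains must be excluded from Theorems \ref{THM:PERIODIC} and \ref{THM:PLANE}. Theorem \ref{THM:GLOBAL} still holds for this map, because $A\times A'$ has infinitely many preimage components.
\end{example}

\begin{example}
For small $\eps\neq0$, the map $R(z)=z^2+\eps/z^3$ is hyperbolic and its Julia set is a Cantor set of circles \cite{MCMULLEN}. It has infinitely many annular Fatou components, all of which eventually map to the immediate basin of infinity. The product of two of them is a strictly preperiodic component of $f_R$ that has finite type and $b_2=1$. So periodicity is also needed in Theorems \ref{THM:PERIODIC} and \ref{THM:PLANE}.
\end{example}

\end{document}
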